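\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\defeq}{\stackrel{\textnormal{def}}{=}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\A{{\mathbb A}}\def\P{{\mathbb P}}\def\O{{\mathcal O}}
\def\mcA{{\mathcal A}}\def\mcD{{\mathcal D}}\def\mcF{{\mathcal F}}
\def\mcN{{\mathcal N}}\def\mcP{{\mathcal P}}\def\mcQ{{\mathcal Q}}
\def\mcR{{\mathcal R}}\def\mcT{{\mathcal T}}\def\mcX{{\mathcal X}}
\def\a{{\mathfrak a}}\def\c{{\mathfrak c}}\def\d{{\mathfrak d}}
\def\e{{\mathfrak e}}\def\l{{\mathfrak l}}\def\n{{\mathfrak n}}
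\def\p{{\mathfrak p}}\def\q{{\mathfrak q}}\def\u{{\mathfrak u}}
\def\mfD{{\mathfrak D}}\def\mfP{{\mathfrak P}}
\def\w{{\mathbf w}}\def\N{{\mathrm N}}\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ht}{Ht}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sqf}{sqf}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Stacky lines and infinite defect]{Points of bounded height on stacky lines for morphisms of infinite defect\\
\textnormal{\small With Applications to Elliptic Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phillips counted rational points of bounded height for morphisms of weighted projective stacks with finite defect. We prove asymptotics, over number fields and with local conditions, for morphisms of infinite defect whose domain is a projective line with any number of stacky points. When the stacky points are rational, we obtain a power-saving error term for all but finitely many polarizations. We also find the anticanonical asymptotic for the line with three half points, where only the order of magnitude over $\Q$ was known. We apply this to elliptic curves with level structures not containing $-I$. In particular, we complete the count for all torsion-free genus zero level structures of level $N$ over all number fields containing $\zeta_N$.
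\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting points on stacky lines}

Schanuel's count of rational points in projective space \cite{Sch79} was carried over to the weighted setting by Deng \cite{Den98} and Darda \cite{Dar21}. Heights pulled back along a morphism $\mcP(\w')\to\mcP(\w)$ of weighted projective stacks were then studied by Bruin and Najman \cite{BN22}, by Bruin and Manterola Ayala \cite{BMA23}, and by Phillips \cite{Phi22}. The main theorem of \cite{Phi22} is an asymptotic over any number field, with local conditions and a power-saving error term. It assumes that the morphism has \emph{finite defect}: only finitely many ideals can cancel when one passes from minimal coordinates of a point to minimal coordinates of its image.

The applications in \cite{Phi22} concern curves, and for curves these hypotheses are restrictive. A weighted projective line with coprime weights has at most two stacky points. If it has any, then only its morphisms of reduced degree one have finite defect. In this article we allow infinite defect and arbitrarily many stacky points. We first fix some notation.

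Let $K$ be a number field of degree $d$. A \textbf{stacky line} is a smooth proper Deligne--Mumford curve $\mcX$ over $K$ with trivial generic stabilizer and coarse space $\P^1_K$. Let $\w=(w_0,\dots,w_n)$, and let $\varphi:\mcX\to\mcP(\w)$ be a morphism which is non-constant on coarse spaces. At the generic point, $\varphi$ is given by binary forms $f=(f_0,\dots,f_n)$ of degrees $ew_0,\dots,ew_n$. After removing weighted common factors, every closed point $P\in\P^1_K$ has \textbf{slope}
\[
\lambda_P\defeq\min_i\frac{\ord_P(f_i)}{w_i}<1.
\]
We then call the integer $e$ the \textbf{rounded degree} of $\varphi$. The points with $\lambda_P>0$ are the \textbf{base points}. Let $r$ be the sum of their degrees and let $U\subseteq\P^1$ be their complement. Base points are stacky points, and the denominator of $\lambda_P$ divides the order of the stabilizer. Conversely, every such $f$ defines a morphism from a root stack of $\P^1$. Our proofs use only the forms $f$.

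A \textbf{block} is a non-empty set of base points which either has total degree at most $2$, or has total degree $3$ and all slopes equal to $1/2$. The \textbf{covering number} $\tau$ is the least value of $\sum_\Pi c_\Pi$, over real weights $c_\Pi\geq0$ on the blocks such that $\sum_{\Pi\ni P}c_\Pi\geq1$ for every base point $P$. For example, $r\geq3$ rational base points of slope $1/2$ have $\tau=r/3$.

A system $\Omega$ of \textbf{local conditions} consists of sets $\Omega_v\subseteq\P^1(K_v)$ which are semi-algebraic for infinite $v$, compact open for finite $v$, and equal to $\P^1(K_v)$ for almost all $v$. With $\Ht_\w$ the usual height on $\mcP(\w)$ (see Subsection \ref{subsec:heights}), put
\[
\mcN(\varphi,\Omega,B)\defeq\#\{t\in U(K):\Ht_\w(\varphi(t))\leq B,\ t\in\Omega_v\text{ for all }v\}.
\]

\begin{theorem}\label{thm:A}
Suppose that $e\geq3$ and that one of the following holds:
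\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $e>2\tau$;
\item $e\geq r$ and all base points are rational.
\end{enumerate}
Then there are an explicit constant $\kappa$ and some $\delta>0$ such that
\[
\mcN(\varphi,\Omega,B)=\kappa B^{2/e}+O\big(B^{2/e-\delta}\big).
\]
\end{theorem}

If the stacky points of $\mcX$ are rational, this covers every $\varphi$ for which $\varphi^*\O(1)$ avoids a finite set of line bundles. When $e=2$, the defects can change the order of growth.

\begin{theorem}\label{thm:B}
Suppose that $e=2$ and that the base points form a block. Put $b_P\defeq\lfloor\lambda_P/(1-\lambda_P)\rfloor$ and $b\defeq\sum_Pb_P$. Then there is an explicit constant $\kappa$ such that
\[
\mcN(\varphi,\Omega,B)=(\kappa+o(1))\,B(\log B)^{b}.
\]
\end{theorem}

The constants are given in Section \ref{sec:count}. They are positive when every $\Omega_v$ has positive measure. Together, the theorems treat every representable $\varphi$ on the square root stack of $\P^1$ along a reduced divisor of degree three, or along four rational points. Here is one case. Write $\sqf(m)$ for $|m|$ divided by its largest square divisor.

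\begin{corollary}\label{cor:half}
The number of points $[x:y]\in\P^1(\Q)$, with $x,y$ coprime integers and $xy(x+y)\neq0$, such that $\sqf(x)\sqf(y)\sqf(x+y)\max\{|x|,|y|\}\leq X$ is asymptotic to
\[
\frac{\pi+2\log(1+\sqrt2)}{48}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big)\cdot X^{1/2}(\log X)^3.
\]
\end{corollary}

Ellenberg proposed this problem as a test of the conjecture in \cite{ESZB23}. Nasserden and Xiao \cite{NX20} found the order of magnitude and left the asymptotic open. Browning, Munshi, and Wang \cite{BMW26} count solutions of the underlying equation $\sum_{i=1}^3x_iy_i^2=0$ with respect to a different height, that of $\P^5$. We know of no earlier asymptotic for a stacky line with three or more stacky points. The exponent $3$ in the corollary is the number of twisted sectors, as in the conjecture of Darda and Yasuda \cite{DY22}. The cases $r\leq2$ of our theorems are toric and overlap with the toric theory (see \cite{Dar21,DY23}). We include them because the case $r=3$ uses them.

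The proofs reduce everything to lattices of rank two over $\O_K$. Following \cite{Phi22}, we count lattice points with a theorem of Barroero and Widmer \cite{BW14}. For three half points we use the division into a linear range and a conic range by which \cite{NX20} obtained their upper bound. To get an asymptotic in both ranges, we use a weak upper bound for the whole problem to show that almost none of the lattices is very skew. The resulting average over soluble conics is related to work of Guo \cite{Guo95}, and we evaluate it by Heath-Brown's method of linked variables \cite{HB93}. For the borderline case $e=r$ we adapt a Cauchy--Schwarz argument from work on the exceptional set in the $abc$ conjecture \cite{BBLT24}.

\subsection{Counting elliptic curves with prescribed level structure}

Let $G\leq\GL_2(\Z/N\Z)$, let $\Gamma_G\leq\SL_2(\Z)$ be its inverse image, and let $K_G\subseteq\Q(\zeta_N)$ be the field fixed by $\det G$. Suppose that $K\supseteq K_G$. An elliptic curve $E/K$ \textbf{admits a $G$-level structure} if Galois acts through $G$ in some basis of $E[N]$ with Weil pairing $\zeta_N$. The condition on the pairing is immaterial when $\det G=(\Z/N\Z)^\times$. The \textbf{naive height} of $y^2=x^3+a_4x+a_6$ is $\Ht_{(4,6)}([a_4:a_6])^{12}$.

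Assume that $-I\notin G$ and that the modular curve $\mcX_G$ has coarse space $\P^1_K$. Then $\mcX_G$ is a stacky line. Let $n_{\rm ell}$, $n_{\rm irr}$, and $n_{\rm reg}$ be the numbers of elliptic points, irregular cusps, and regular cusps of $\Gamma_G$. We shall see that the morphism $\varphi_G:\mcX_G\to\mcP(4,6)$ has slope $2/3$ at elliptic points and slope $1/2$ at irregular cusps, and that
\begin{equation}\label{eq:eG}
r=n_{\rm ell}+n_{\rm irr},\qquad e=r-1+\tfrac12n_{\rm reg}.
\end{equation}
Among these groups, \cite[Theorem 1.2.1]{Phi22} treats those with $r=0$ or $e=1$.

\begin{theorem}\label{thm:C}
Let $G$ and $K$ be as above, with $r\geq1$ and $e\geq2$. Suppose that one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $r\leq2$, or $r=3$ and $\Gamma_G$ is torsion-free;
\item the elliptic points and irregular cusps are $K$-rational, and $\Gamma_G$ is torsion-free, or has a regular cusp, or has at least five cusps;
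\item $e>2\tau$.
\end{enumerate}
Then, for some $\kappa_G,\delta>0$, the number of $K$-isomorphism classes of elliptic curves with $j\neq0$ and naive height at most $B$ which admit a $G$-level structure is
\[
\begin{cases}
\kappa_GB^{1/(6e)}+O\big(B^{1/(6e)-\delta}\big)&\text{if }e\geq3,\\
(\kappa_G+o(1))\,B^{1/12}(\log B)^b&\text{if }e=2.
\end{cases}
\]
Here $b$ is the number of Galois orbits of irregular cusps plus twice the number of Galois orbits of elliptic points.
\end{theorem}

The condition $j\neq0$ removes the cubic twists lying over a rational elliptic point. It makes no difference when $\Gamma_G$ is torsion-free. Since cusps are defined over $\Q(\zeta_N)$, case (ii) completes the count for every torsion-free $\Gamma_G$ of genus zero over every $K\ni\zeta_N$.

Table \ref{tab} gives some examples. It counts the curves whose quadratic twist by their own discriminant has a rational point of order $m$. The coarse curve is $X_1(m)$, and twisting makes the cusps of odd width irregular. Those of a given odd width form a block.

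\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$m$ & odd cusp widths & $r$ & $e$ & order of growth & $K$\\
\hline
$5$ & $1,1,5,5$ & $4$ & $3$ & $B^{1/18}$ & $\sqrt5\in K$\\
$6$ & $1,3$ & $2$ & $2$ & $B^{1/12}(\log B)^2$ & any\\
$7$ & $1,1,1,7,7,7$ & $6$ & $5$ & $B^{1/30}$ & any\\
$8$ & $1,1$ & $2$ & $3$ & $B^{1/18}$ & any\\
$9$ & $1,1,1,3,3,9,9,9$ & $8$ & $7$ & $B^{1/42}$ & any\\
$10$ & $1,1,5,5$ & $4$ & $5$ & $B^{1/30}$ & any\\
$12$ & $1,1,3,3$ & $4$ & $6$ & $B^{1/36}$ & any\\
\hline
\end{tabular}
\medskip
\caption{Examples for Theorem \ref{thm:C}}\label{tab}
\end{table}

We recall the earlier results. Harron and Snowden \cite{HS17} found the growth rate over $\Q$ for each torsion subgroup. Cullinan, Kenney, and Voight \cite{CKV22} proved an asymptotic over $\Q$ for torsion-free groups of genus zero \emph{without irregular cusps}, and asked for an extension to other groups of genus zero. Over number fields, \cite{BN22} and \cite{Phi22} require $\mcX_G$ to be a weighted projective line. We do not consider groups containing $-I$, where quadratic twists enter the count. See Darda and Han \cite{DH26} for an account of $\mcX_0(N)$.

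\begin{remark}
We do not reach every group of genus zero, and we treat only domains of dimension one. Base points of degree at least four lie in no block. For these one would need strong power-saving bounds for large square divisors of values of irreducible binary forms. Even for large $K$, we make no general claim about groups with an elliptic point and at most four cusps, all irregular. The first such case counts elliptic curves whose discriminant is a fourth power.
\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} describes heights and defects. Section \ref{sec:gon} contains the lattice point estimates and applies them to conics. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:count}, and Theorem \ref{thm:C} in Section \ref{sec:EC}.

\section{Preliminaries on stacky lines}\label{sec:prelim}

Implied constants may depend on $K$, $f$, $\Omega$, and an arbitrarily small $\eps>0$. We write $\N$ for the absolute norm, $\mu$ for the M\"obius function, and $\omega$ for the number of prime factors.

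\subsection{Heights}\label{subsec:heights}

Let $|\cdot|_v$ be the normalized absolute values, so that $|\cdot|_v$ is the square of the usual one at a complex place. For $x\in K_v^2$ put $\|x\|_v\defeq\max\{|x_0|_v,|x_1|_v\}$, and let $H([x])\defeq\prod_v\|x\|_v$. Schanuel's constant $c_K$ is defined by
\[
\#\{t\in\P^1(K):H(t)\leq T\}\sim c_KT^2.
\]
For instance $c_\Q=12/\pi^2$. Let $\nu_v$ be the probability measure on $\P^1(K_v)$ proportional to $dt/\max\{1,|t|_v\}^2$. It is the image of normalized Haar measure on the ball $\|x\|_v\leq1$.

The height on $\mcP(\w)$ is $\Ht_\w([y])\defeq\prod_v|y|_{\w,v}$, where
\[
|y|_{\w,v}\defeq\max_i|y_i|_v^{1/w_i}\quad(v\mid\infty),\qquad |y|_{\w,\p}\defeq\N\p^{-\min_i\lfloor v_\p(y_i)/w_i\rfloor}.
\]
Scale $f$ to have coefficients in $\O_K$. For $t=[x]\in U(K_v)$ define $\psi_v(t)\defeq\|x\|_v^e/|f(x)|_{\w,v}$. Then, for $t\in U(K)$,
\[
h(t)\defeq\Ht_\w(\varphi(t))=H(t)^e\Big/\prod_v\psi_v(t).
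\]
The \textbf{defect} of $t$ is the integral ideal $\mfD(t)$ whose $\p$-part has norm $\psi_\p(t)$. The \textbf{local densities} are
\[
\sigma_v\defeq\int_{\Omega_v}\psi_v^{2/e}\,d\nu_v.
\]

\subsection{Defects}

Let $F_P\in\O_K[x_0,x_1]$ be an irreducible form defining the base point $P$. Put $F\defeq\prod_PF_P$ and $\delta_{P,v}([x])\defeq\|x\|_v^{\deg P}/|F_P(x)|_v$. Let $w$ be the least common multiple of the $w_i$. The forms $f_i^{w/w_i}/\prod_PF_P^{w\lambda_P}$ have no common zero. Their degree is $we_0$, where
\[
e_0\defeq e-\sum_P\lambda_P\deg P
\]
is positive because $\varphi$ is non-constant. Hence $\max_i|f_i(x)|_v^{1/w_i}\asymp\|x\|_v^e\prod_P\delta_{P,v}^{-\lambda_P}$, with equality for almost all $v$.

Choose a finite set $S$ of places containing the exceptions to this equality, the places dividing $6\infty$, and the places with a non-trivial local condition. We also require that $\O_S$ is a principal ideal domain and that $F$ has $r$ distinct geometric zeros modulo each $\p\notin S$. We are free to enlarge $S$. For $\p\notin S$ we have $\delta_{P,\p}=\N\p^{n_{P,\p}}$ with $n_{P,\p}\geq0$, and $n_{P,\p}>0$ for at most one $P$. Thus
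\begin{equation}\label{eq:psi}
\psi_v\asymp\prod_P\delta_{P,v}^{\lambda_P}\quad(v\in S),\qquad \psi_\p=\prod_P\N\p^{\lfloor\lambda_Pn_{P,\p}\rfloor}\quad(\p\notin S).
\end{equation}
Since $\lambda_P<1$, each $\psi_v$ is integrable. For $t\in U(K)$ define
\[
\l_P\defeq\prod_{\p\notin S}\p^{n_{P,\p}},\quad
\d_P\defeq\prod_{\p\notin S}\p^{\lfloor\lambda_Pn_{P,\p}\rfloor},\quad
E_P\defeq\prod_{v\in S}\delta_{P,v},\quad
D_P\defeq E_P^{\lambda_P}\N\d_P,
\]
and $E(t)\defeq\prod_PE_P(t)$. We have $E_P\gg1$, and the product formula gives
\begin{equation}\label{eq:basic}
E_P\,\N\l_P=H^{\deg P},\qquad 1\ll D_P\leq H^{\lambda_P\deg P},\qquad h\asymp\frac{H^e}{\prod_PD_P}\geq H^{e_0}.
\end{equation}
In particular, all of these quantities are at most $B^{O(1)}$ when $h(t)\leq B$ and $B\geq2$.

Let $\d=(\d_P)$ be a tuple of ideals prime to $S$. Products and divisibility of tuples are taken entrywise, while $\N$ and $\mu$ are multiplied over the entries. Define $\q=\q(\d)$ by
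\[
\q_P\defeq\prod_{\p^j\|\d_P}\p^{\lceil j/\lambda_P\rceil}.
\]
Then $\d\mid\d(t)$ if and only if $\q_P\mid\l_P(t)$ for all $P$. For any tuple $\q$ prime to $S$, the latter conditions are impossible unless the $\q_P$ are pairwise coprime. They place $t$ in one of $\rho(\q)\ll\N\q^\eps$ residue classes modulo $\prod_P\q_P$, by Hensel's lemma. We set $\rho(\q)=0$ in the impossible case. Finally, $\rho_P(\p)$ denotes the number of zeros of $F_P$ in $\P^1(\O_K/\p)$.

\section{Geometry of numbers on the projective line}\label{sec:gon}

For $g=(g_v)\in\GL_2(\A_K)$ put $|g|\defeq\prod_v|\det g_v|_v$ and $H_g([x])\defeq\prod_v\|g_vx\|_v$. We need estimates which are uniform in $g$. For counting with such twisted heights, compare Thunder \cite{Thu93}.

\subsection{A gap principle}

We measure distances and diameters in $\P^1(K_v)$ by $d_v([x],[y])\defeq|x\wedge y|_v/(\|x\|_v\|y\|_v)$.

\begin{lemma}\label{lem:gap}
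Let $V_v\subseteq\P^1(K_v)$ have diameter at most $\theta_v$, where $\theta_v=1$ for almost all $v$. The number of $t\in\P^1(K)$ with $H_g(t)^2\leq Z$ and $g_vt\in V_v$ for all $v$ is $O_K(1+Y)$, where $Y=Z|g|^{-1}\prod_v\theta_v$.
\end{lemma}

\begin{proof}
Two distinct such points satisfy $\prod_vd_v(g_vt,g_vt')\geq|g|/Z$ by the product formula. At a fixed infinite place $v$, their images are therefore at distance at least $\theta_v/Y$. A set of diameter at most $\theta_v$ contains $O(1+Y)$ points with this separation.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $T,E\geq1$ and let $\q$ be a tuple of ideals prime to $S$. The number of $t\in U(K)$ with $H(t)\leq T$, $E(t)\gg E$, and $\q_P\mid\l_P(t)$ for all $P$ is
\[
\ll\rho(\q)(\log2E)^{\#S}\Big(1+\frac{T^2}{E\,\N\q}\Big).
\]
\end{corollary}

\begin{proof}
For each such $t=[x]$ there are powers of two $\theta_v\in[1/(2E),1]$, for $v\in S$, with $\prod\theta_v\ll1/E$ and $|F(x)|_v\ll\theta_v\|x\|_v^r$. Since $F$ is separable, the last inequality confines $t$ to $O(1)$ sets of diameter $O(\theta_v)$. A residue class modulo $\p^j$ has diameter $\N\p^{-j}$. Now apply Lemma \ref{lem:gap}.
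\end{proof}

\subsection{A uniform version of Schanuel's theorem}

Let $\q$ be any non-zero ideal of $\O_K$ and let $\xi\in\P^1(\O_K/\q)$. For $t\in\P^1(K)$ let $\q_t$ be the largest divisor of $\q$ modulo which $gt\equiv\xi$. Put
\[
H_{g,\xi}(t)\defeq H_g(t)\frac{\N\q}{\N\q_t},\qquad
\gamma\defeq\min_{t\in\P^1(K)}\frac{H_{g,\xi}(t)^2}{|g|\,\N\q},\qquad
Y\defeq\frac{Z}{|g|\,\N\q}.
\]
The number $\gamma$ is small when the underlying lattice is skew. A subscript $\infty$ denotes the product over the infinite places.

\begin{proposition}\label{prop:Sch}
Let $\Psi:\P^1(K_\infty)\to[0,1]$ belong to a fixed semi-algebraic family of functions. Uniformly in $\Psi$, $g$, $\q$, $\xi$, and $Z>0$, the number of $t\in\P^1(K)$ with $gt\equiv\xi\pmod\q$ and $H_g(t)^2\leq Z\Psi(g_\infty t)$ is
\[
\frac{c_KZ\int\Psi\,d\nu_\infty}{|g|\,\#\P^1(\O_K/\q)}
+O\Big(2^{\omega(\q)}\,Y\log(2+Y)\big((\gamma Y)^{-1/2}+(\gamma Y)^{-1/(2d)}\big)\Big).
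\]
\end{proposition}

\begin{proof}
Put $Q=(\gamma Y)^{1/2}$. The main term is $O(Y)$. The count is $O(1+Y)$ by Lemma \ref{lem:gap}, and it vanishes unless $\gamma\leq Y$, in which case $1\leq Y/Q$. This settles the case $Q<1$, so let $Q\geq1$.

Let $M_\p=\{y\in\O_\p^2:y\wedge\xi\in\q\O_\p\}$ and $M_\p'=M_\p\cap\p\O_\p^2$. Let $\c$ run over fixed integral representatives of the ideal classes. For squarefree $\n$, let $\Lambda_\n\subset K_\infty^2$ consist of the $g_\infty x$, with $x\in K^2$, such that $g_\p x\in\c M_\p$ for all $\p$ and $g_\p x\in\c M'_\p$ for $\p\mid\n$. Write $\n_0$ for the part of $\n$ prime to $\q$. The covolume of $\Lambda_\n$ is a constant times $\N\c^2|g|\,\N\q\,\N\n\,\N\n_0$.

Let $\mcF$ be the cone of those $y\in\prod_{v\mid\infty}(K_v^2-\{0\})$ for which $(\log\|y_v\|_v)_v$ projects, along $([K_v:\R])_v$, into a fixed fundamental parallelepiped of the unit lattice. Put
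\[
\mcR=\{y\in\mcF:\|y\|_\infty^2\leq\Psi([y])\},\qquad X=(Z\,\N\c^2)^{1/(2d)}.
\]
The set $\mcR$ lies in a fixed ball, and by polar coordinates its volume is a constant times $\int\Psi\,d\nu_\infty$. By M\"obius inversion, our count multiplied by the number of roots of unity in $K$ equals
\[
\sum_\c\sum_\n\mu(\n)\,\#(\Lambda_\n\cap X\mcR).
\]
The sets $X\mcR$ form a family definable in $\R_{\exp}$, which is o-minimal \cite{Wil96}. For such a family, \cite[Theorem 1.3]{BW14} gives
\begin{equation}\label{eq:BW}
\#(\Lambda\cap X\mcR)=\frac{\vol(X\mcR)}{\det\Lambda}+O\Big(\sum_{j=0}^{2d-1}\frac{X^j}{\ell_1\cdots\ell_j}\Big)
\end{equation}
uniformly over lattices $\Lambda$ with successive minima $\ell_1\leq\dots\leq\ell_{2d}$.

Our lattices are $\O_K$-modules, so $\ell_1\asymp\ell_d$ and $\ell_{d+1}\asymp\ell_{2d}$. If $\ell_1\ll X$, then Minkowski's second theorem bounds the error in \eqref{eq:BW} by
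\begin{equation}\label{eq:BW2}
O\Big(\frac{X^{2d}}{\det\Lambda}\Big(\frac{\ell_{2d}}X+\Big(\frac{\ell_{2d}}X\Big)^d\Big)\Big).
\end{equation}
Otherwise the intersection is empty, and the same bound holds trivially.

A non-zero vector $y=g_\infty x\in\Lambda_\n$ satisfies $\|y\|_\infty\geq\N\n_0\,H_{g,\xi}([x])$. This has two consequences. First, $\Lambda_\n\cap X\mcR$ is empty unless $\N\n_0\ll Y/Q$. Second, for $\n=(1)$ we have $\ell_1^{2d}\gg\gamma|g|\,\N\q$, whence $\gamma\ll1$ and $(\ell_{2d}/X)^d\ll1/Q$. Now $\Lambda_\n\supseteq\n\Lambda_{(1)}$, and $\n$ has a non-zero element whose conjugates are all $O(\N\n^{1/d})$. So for $\Lambda_\n$ we have $(\ell_{2d}/X)^d\ll\N\n/Q$, and \eqref{eq:BW2} is $O(YQ^{-1/d}/\N\n_0)$. Summing over $\N\n_0\ll Y/Q$ gives the stated error.

Completing the sum of the main terms costs $O(2^{\omega(\q)}Q)$, which is acceptable because $Q^2\ll Y$. Finally,
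\[
\frac1{\N\q}\sum_\n\frac{\mu(\n)}{\N\n\,\N\n_0}=\frac1{\zeta_K(2)\,\#\P^1(\O_K/\q)}.
\]
This gives the main term up to a factor depending only on $K$. The case $g=1$, $\q=(1)$, $\Psi=1$ identifies that factor.
\end{proof}

\subsection{Three half points and conics}\label{subsec:conics}

In this subsection $e=2$, $r=3$, and all slopes are $1/2$. Thus $b$ is the number of field factors of the cubic algebra $L\defeq\prod_PK(P)$. Let $k_v$ be the number of field factors of $L_v$.

Up to a constant, $F$ is the norm of a linear form with coefficients in $L$. No two of the three geometric components of this form are proportional. After multiplying by an element of $L^\times$, it therefore identifies $K^2$ with $\{z\in L:\Tr z=0\}$. Let $R$ be the ring of $S$-integers of $L$. Enlarge $S$ so that all ideals of $R$ are principal, the discriminant $\Delta$ of $R/\O_S$ is a unit, $\O_S^2$ is the trace zero part of $R$, and $F$ is an $S$-unit times $N_{L/K}$.

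The \textbf{class} of $t=[z]\in U(K)$ is the image of $z$ in $L^\times/K^\times L^{\times2}$. Local classes are defined in the same way. If $z\in\O_S^2$ is primitive, then at most one prime above each $\p\notin S$ divides $z$, and that prime has degree one. Hence the class of $t$ lies in
\[
\mcA\defeq\{a\in R:N_{L/K}(a)\text{ is squarefree in }\O_S\}\big/\O_S^\times R^{\times2}.
\]
Comparing parities of valuations shows that $\mcA$ injects into $L^\times/K^\times L^{\times2}$. For $a\in\mcA$ let $\a=N_{L/K}(a)\O_S$ and $A(a)\defeq\N\a$, and let $A(t)$ be the value of $A$ at the class of $t$. Each $\a$ arises from $O(3^{\omega(\a)})$ classes. By \eqref{eq:basic} we have $A\,\N\d^2E=H^3$, so
\begin{equation}\label{eq:AH}
h^2\asymp AH,\qquad h^3\asymp A^2\,\N\d\,E^{1/2}.
\end{equation}

The points of class $a$ are the images in $U$, under $y\mapsto[ay^2]$, of the rational points of the conic
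\[
C_a:\ \Tr(ay^2)=0
\]
in the projective plane of $L$. Put $a^\#\defeq N_{L/K}(a)/a$. For a prime $\mfP\mid a$ of $R$ let $\epsilon_\mfP(a)\defeq\big(\frac{-\Delta a^\#}{\mfP}\big)$ be the quadratic residue symbol. Let $\sigma_v(a)$ be the integral of $\psi_v\,d\nu_v$ over the points of $\Omega_v$ of local class $a$.

\begin{proposition}\label{prop:conic}
Let $a\in\mcA$. The conic $C_a$ is soluble at every $\p\notin S$ not dividing $\a$. It is soluble at the prime below $\mfP\mid a$ if and only if $\epsilon_\mfP(a)=1$.

If $C_a(K)\neq\emptyset$, identify $C_a$ with $\P^1$ and write $\Phi:\P^1\to\P^1$ for the map above. Every point of class $a$ has $2^{b-1}$ rational preimages. There is a $g\in\GL_2(\A_K)$ such that, whenever $\Phi(s)\in U(K)$,
\begin{equation}\label{eq:conic}
h(\Phi(s))=\frac{A(a)\,H_g(s)^2}{|g|\,\N\c(s)\prod_{v\in S}\chi_v(g_vs)},
\end{equation}
where $\c(s)$ is the largest divisor of $\a$ modulo which $gs\equiv[0:1]$.

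For $v\in S$ we have $\Phi=\Phi_v\circ g_v$ on $\P^1(K_v)$, where $(\Phi_v,\chi_v)$ belongs to a finite list independent of $a$. The function $\chi_v\asymp1$ is semi-algebraic for infinite $v$ and locally constant for finite $v$, and
\begin{equation}\label{eq:mass}
\int_{\Phi_v^{-1}(\Omega_v)}\chi_v\,d\nu_v=|4|_v\,2^{k_v-1}\sigma_v(a).
\end{equation}
\end{proposition}

\begin{proof}
Let $k$ be $K$ or a completion over which $C_a$ is soluble. Parametrize $C_a$ by quadratic forms $y(s)$, and call $\Phi(s)=a\,y(s)^2$ a \emph{model}. It is a pair of quartic forms without a common zero. Two models of the same class differ by a scalar and a linear change of $s$. An element of $k$ which is a square in $L\otimes k$ is a square in $k$, as one sees by taking norms. So the rational fibres over $U$ are free orbits of $\mu_2(L\otimes k)/\{\pm1\}$, which has order $2^{b-1}$ or $2^{k_v-1}$.

Geometrically, $\Phi$ is the quotient of a diagonal conic by sign changes. It is ramified at the six zeros of $N_{L/K}(y(s))$. Hence its Jacobian determinant satisfies $(\Jac\Phi)^2=J\cdot F(\Phi)$ for a constant $J\neq0$. For a model over $K_v$ define
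\begin{equation}\label{eq:chi}
\chi_\Phi(s)\defeq\frac{\|s\|_v^2\,|\Jac\Phi(s)|_v}{\|\Phi(s)\|_v^2}\,\psi_v(\Phi(s))
=\frac{|J|_v^{1/2}\|s\|_v^2}{\|\Phi(s)\|_v^{1/2}}\cdot\frac{\psi_v}{\prod_P\delta_{P,v}^{1/2}}(\Phi(s)).
\end{equation}
We now choose local models $\Phi_v$, and write $\chi_v=\chi_{\Phi_v}$.

For $v\in S$, fix one model for each of the finitely many soluble local classes. Then $\chi_v\asymp1$ by \eqref{eq:psi}. For finite $v$ it extends to a locally constant function on $\P^1(K_v)$. Indeed, near a ramification point with local parameter $u$, both $|\Jac\Phi_v|_v$ and $|f(\Phi_v)|_{\w,v}$ are constant multiples of $|u|_v$. Formula \eqref{eq:mass} is a change of variables, since $\Phi_v$ pulls back $x_0dx_1-x_1dx_0$ to $\frac14\Jac\Phi_v\cdot(s_0ds_1-s_1ds_0)$.

If $\p\notin S$ and $\p\nmid\a$, then $C_a$ is smooth over $\O_\p$, and hence isomorphic to $\P^1_{\O_\p}$. The resulting model has $\|\Phi_\p(s)\|_\p=\|s\|_\p^4$ and $|J|_\p=1$. All $n_{P,\p}$ are even, so $\chi_\p=1$.

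Suppose that $\mfP\mid a$ lies over $\p$, and let $\pi$ be a uniformizer at $\p$. Write $a=(\pi u,a')\in K_\p\times L'$, with $u$ and $a'$ units. The conic is $\pi uy_1^2+\Tr(a'y'^2)=0$. It is soluble exactly when the unimodular binary form $\Tr(a'y'^2)$ is isotropic. This form has determinant $\Delta N(a')$ up to squares, so the condition is $\epsilon_\mfP(a)=1$. In suitable integral coordinates the conic is then $\pi y_1^2=y_2y_3$, and we take $y(s)=(s_0s_1,s_0^2,\pi s_1^2)$. Over $K_\p(\sqrt\pi)$ this is a model of the previous kind composed with $\operatorname{diag}(1,\sqrt\pi)$. Hence
\[
|J|_\p=\N\p^{-1},\qquad\|\Phi_\p(s)\|_\p^{1/2}=\max\{|s_0^2|_\p,|\pi s_1^2|_\p\}.
\]
The last factor in \eqref{eq:chi} is $\N\p^{-1/2}$. Thus $\chi_\p(s)=1$ if $s\equiv[0:1]\pmod\p$, and $\chi_\p(s)=1/\N\p$ otherwise.

A global model $\Phi$ is a scalar multiple of $\Phi_v\circ g_v$ for some $g_v$, and we may take $\Phi_v=\Phi$ and $g_v=1$ for almost all $v$. Multiply \eqref{eq:chi} for $\Phi_v$, evaluated at $g_vs$, over all places. The product formula for $\Jac\Phi(s)$ gives
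\[
|g|\prod_v\chi_v(g_vs)=H_g(s)^2/h(\Phi(s)),
\]
which is \eqref{eq:conic}.
\end{proof}

\begin{corollary}\label{cor:weak}
The number of $t\in U(K)$ of class $a$ with $h(t)\leq B$ is $O(2^{\omega(\a)}(1+B/A(a)))$. The total number of $t\in U(K)$ with $h(t)\leq B$ is $O(B^{1+\eps})$.
\end{corollary}

\begin{proof}
For the first claim, fix $\c(s)$ in \eqref{eq:conic} and apply Lemma \ref{lem:gap}. Summing it bounds the points with $A(t)\leq B$. The other points have $\N\d\,E^{1/2}\ll B$ by \eqref{eq:AH}. For a given $\d$ and a dyadic range of $E$ we have $H^2\ll B\,\N\d\,E^{1/2}$ and $\q=\d^2$. Corollary \ref{cor:gap} gives $O(B^{1+\eps}/\N\d)$ points. Now sum over $\d$ and $E$.
\end{proof}

\section{Counting points on stacky lines}\label{sec:count}

\subsection{Points of large defect}

We return to an arbitrary $\varphi$. In this subsection $T\geq2$ and $D\geq1$.

\begin{lemma}\label{lem:block}
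For a block $\Pi$, the number of $t\in U(K)$ with $H(t)\leq T$ and $\prod_{P\in\Pi}D_P(t)\geq D$ is $O(T^{2+\eps}/D)$.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ has degree three, and let $F_\Pi=\prod_{P\in\Pi}F_P$. The map $[x_0F_\Pi:x_1F_\Pi]$ to $\mcP(2,2)$ has height $\asymp H^2/\prod_{P\in\Pi}D_P$. Apply Corollary \ref{cor:weak} to it.

Suppose that $\Pi$ has degree at most two. Fix $\d=(\d_P)_{P\in\Pi}$ and a dyadic size $E$ of $\prod_{P\in\Pi}E_P$. If there is a point with these data, then $E\,\N\q\ll T^2$ by \eqref{eq:basic}. Moreover $E\,\N\q\gg D\,\N(\rad\d)$, because $\lceil j/\lambda_P\rceil\geq j+1$ for $j\geq1$. Corollary \ref{cor:gap} gives $O(T^{2+\eps}/(D\,\N(\rad\d)))$ points. To conclude, note that $\sum_\d\N(\rad\d)^{-1}\N\d^{-\eps}$ converges.
\end{proof}

\begin{lemma}\label{lem:three}
Let $P_1,P_2,P_3$ be distinct rational base points. For some $c>0$, the number of $t\in U(K)$ with $H(t)\leq T$ and $D_{P_i}(t)\geq D$ for $i=1,2,3$ is $O(T^{2+\eps}D^{-2-c})$.
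\end{lemma}

\begin{proof}
Let $m\geq2$ be a common denominator of the slopes. We may assume that $D\leq T^{1-1/m}$. Write $\l_{P_i}=\prod_{j=1}^m\u_{ij}^j$ with $\u_{i1}\cdots\u_{i,m-1}$ squarefree. Fix dyadic sizes $V_{ij}$ of $\N\u_{ij}$ and $E_i$ of $E_{P_i}$, and let $\mcN$ be the number of points with these sizes. Since $\lfloor\lambda_{P_i}j\rfloor\leq j-1$, we have
\begin{equation}\label{eq:sizes}
D\ll E_i\prod_jV_{ij}^{j-1},\qquad\prod_jV_{ij}\ll T/D.
\end{equation}
Let $V$ be the largest $V_{ij}$ with $j\geq2$. Fixing all $\u_{ij}$ with $j\geq2$ and applying Corollary \ref{cor:gap} gives
\begin{equation}\label{eq:first}
\mcN\ll T^\eps\big(V^{3m}+T^2D^{-3}\big).
\end{equation}

For a second bound, say $V=V_{3j}$ with $j\geq2$. Represent each $t$ by coprime $S$-integers of Weil height $T^{O(1)}$. Suitable fixed $S$-unit multiples of the $F_{P_i}$ then take values $z_i$ which generate $\l_{P_i}$ and satisfy $z_1+z_2+z_3=0$. Write $z_3=uy^j$, where $y$ is a generator of $\u_{3j}$ of height $T^{O(1)}$. By the $S$-unit theorem, an ideal of $\O_S$ has $O(T^\eps)$ generators of height $T^{O(1)}$. So by \eqref{eq:sizes}, each $z_i$ takes $O(T^{1+\eps}/D)$ values and $u$ takes $O(T^{1+\eps}/(DV))$ values.

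Two distinct points with the same $(z_1,u)$ satisfy
\[
0\neq z_2'-z_2=u(y^j-y'^j).
\]
Given $(z_2,z_2')$, the divisor bound leaves $O(T^\eps)$ choices for $u$ and $y-y'$. There are then at most $j-1$ choices for $y$, and these data determine both points. By Cauchy--Schwarz,
\[
\mcN^2\ll\frac{T^{2+\eps}}{D^2V}\Big(\mcN+\frac{T^{2+\eps}}{D^2}\Big).
\]
Therefore $\mcN\ll T^{2+\eps}D^{-2}V^{-1/2}$. Use this if $V>D^{1/(3m^2)}$. Otherwise use \eqref{eq:first}, noting that $T^2D^{-2}\geq D^{2/m}$. The lemma follows with $c=1/(6m^2)$.
\end{proof}

The next estimate replaces the hypothesis of finite defect.

\begin{proposition}\label{prop:tail}
Under the hypotheses of Theorem \ref{thm:A} there is an $\eta>0$ such that
\[
\#\Big\{t\in U(K):H(t)\leq T,\ \prod_PD_P(t)\geq D\Big\}\ll T^{2+\eps}D^{-2/e-\eta}.
\]
\end{proposition}

\begin{proof}
This is trivial if $r=0$. In case (i), an optimal weighting gives $\prod_PD_P\ll\prod_\Pi(\prod_{P\in\Pi}D_P)^{c_\Pi}$. So some block has $\prod_{P\in\Pi}D_P\gg D^{1/\tau}$, and Lemma \ref{lem:block} suffices.

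In case (ii) we have $\tau\leq\max\{1,r/2\}$, so only $r=e$ remains. Put $D=X^r$ and order the $D_P$ as $D_1\geq D_2\geq\cdots$. For any small $\theta>0$, either $D_1D_2\geq X^{2+\theta}$ or $D_3\geq X^{1-\theta}$. Lemmas \ref{lem:block} and \ref{lem:three} bound the count by $T^{2+\eps}(X^{-2-\theta}+X^{-(1-\theta)(2+c)})$. Take $\theta$ small.
\end{proof}

\subsection{Rounded degree at least three}

The constant in Theorem \ref{thm:A} is
\[
\kappa=c_K\prod_v\sigma_v.
\]

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $Z=B^{2/e}$ and let $1\leq M\leq B$. A point with $h(t)\leq B$ and $\prod_v\psi_v(t)\asymp D$ has $H(t)^2\ll ZD^{2/e}$. Summing Proposition \ref{prop:tail} over dyadic $D$ gives
\begin{equation}\label{eq:tail}
\#\Big\{t:h(t)\leq B,\ \prod_v\psi_v(t)\gg M\Big\}\ll B^\eps ZM^{-\eta}.
\end{equation}
By M\"obius inversion,
\[
\mathbf 1[h(t)\leq B]=\sum_{\c\e\mid\mfD(t)}\mu(\e)\,\mathbf 1\big[H(t)^2\leq Z(\N\c\,\psi_\infty(t))^{2/e}\big].
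\]
All terms vanish unless $h(t)\leq B$, and then there are $O(B^\eps)$ of them. So when we sum over $t$, the terms with $\N(\c\e)>M$ or $\psi_\infty(t)>M$ contribute $O(B^\eps ZM^{-\eta})$.

In each remaining term, the condition $\c\e\mid\mfD(t)$ and the finite local conditions are congruence conditions to a modulus $\q$ of norm $O(M^w)$. Apply Proposition \ref{prop:Sch} with $g=1$, so that $\gamma\geq1/\N\q$. Take $\Psi=(\psi_\infty/M)^{2/e}$ on the part of $\Omega_\infty$ where $\psi_\infty\leq M$, and $\Psi=0$ elsewhere. The total error is $O(M^{O(1)}Z^{1-1/(2d)+\eps})$. The main term is
\[
c_KZ\int_{\Omega_\infty\cap\{\psi_\infty\leq M\}}\psi_\infty^{2/e}d\nu_\infty\sum_{\N\n\leq M}\nu(\n)\sum_{\c\e=\n}\mu(\e)\,\N\c^{2/e},
\]
where $\nu(\n)$ is the measure of the set of $t\in\prod_\p\Omega_\p$ with $\n\mid\mfD(t)$.

Without the truncations this is $\kappa Z$. By \eqref{eq:psi}, the condition $\p^j\mid\mfD(t)$ has measure $O(\N\p^{-j-1})$ for $j\geq1$. Hence $\sum_\n\nu(\n)\N\n^\beta$ converges for every $\beta<1$. Since $\psi_\infty$ is integrable and $2/e\leq2/3$, removing the truncations costs $O(ZM^{-1/4})$. Take $M$ to be a small power of $B$.
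\end{proof}

\subsection{Rounded degree two: the linear range}\label{subsec:linear}

Assume the hypotheses of Theorem \ref{thm:B}. We first describe its constant. Let $\mcQ\subset\R^b$ be the set of $(x_{P,j})$, with $1\leq j\leq b_P$, such that
\[
x_{P,j}\geq0,\qquad 2\sum_j(j+1)x_{P,j}\leq\deg P\cdot\Big(1+\sum_{P',j}j\,x_{P',j}\Big)\quad\text{for all }P.
\]
It is bounded, since $j\leq\lambda_P(j+1)$ and $e_0>0$. If $b=0$ its volume is $1$. Put
\[
\sigma^*\defeq\lim_{s\to0^+}s^b\prod_{v\mid\infty}\sigma_v\prod_\p\big(1+(\sigma_\p-1)\N\p^{-s}\big).
\]
Let $\sigma'$ be the same limit with the places in $S$ omitted, so that $\sigma^*=\sigma'\prod_{v\in S}\sigma_v$. The proof of Lemma \ref{lem:sum} shows that $\sigma'$ exists and is positive.

If $r=3$ and $P$ is a rational base point, put $F'=F/F_P$, and let $\mcT_P$ be the set of $[x]\in U(K)$ for which $F'(P)F'(x)$ is a square. Let $\mcT$ be the union of the $\mcT_P$, with $\mcT=\emptyset$ if $r\leq2$. We shall prove
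\begin{equation}\label{eq:main2}
\#\{t\in U(K)-\mcT:h(t)\leq B,\ t\in\Omega\}=\big(c_K\vol(\mcQ)\,\sigma^*+o(1)\big)B(\log B)^b.
\end{equation}

This implies Theorem \ref{thm:B}. Indeed, the conic $y^2=F'(P)F'(x)$ has two rational points over $P$, and so defines a double cover $\pi_P:\P^1\to\P^1$. Apart from finitely many points, it maps $\P^1(K)$ two-to-one onto $\mcT_P$. The forms $f\circ\pi_P$ have slope $1$ at the two ramification points. After removing this common factor, $\varphi\circ\pi_P$ has rounded degree $2$ and two rational base points of slope $1/2$. By \eqref{eq:main2} for this map, $\mcT_P$ contributes $(\kappa_P/2+o(1))B(\log B)^2$, where $\kappa_P$ is the constant for $(\varphi\circ\pi_P,\pi_P^{-1}\Omega)$. Thus
\[
\kappa=c_K\vol(\mcQ)\,\sigma^*+
\begin{cases}
\kappa_P/2&\text{if }r=3\text{ and }b=2,\\
0&\text{otherwise.}
\end{cases}
\]

If $t\in\mcT_P$, then $\l_{P'}(t)$ is a square for $P'\neq P$. So $A(t)\ll H(t)$, and $A(t)\leq C_0h(t)$ for a constant $C_0\geq1$ by \eqref{eq:AH}. We say that a point with $h(t)\leq B$ is in the \textbf{conic range} if $r=3$ and $A(t)\leq C_0B$. Otherwise it is in the \textbf{linear range}. The linear range does not meet $\mcT$.

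For a tuple $\d$ of ideals prime to $S$, put $W^+(\d)\defeq\rho(\q)\,\N\d/\N\q$. Let $W(\d)$ be $\N\d$ times the measure of the set of $t\in\prod_{\p\notin S}\P^1(K_\p)$ with $\d(t)=\d$. Then $W\leq W^+$. For real $\theta$ near $0$, let $\mcD(\theta)$ be the set of pairwise coprime tuples with
\[
\N\q_P\leq B^{-\theta}(B\,\N\d)^{\deg P/2}\ \text{ for all }P,\qquad \N\q\leq B^{1-\theta}\N\d.
\]
These tuples have $\N\d\leq B^{O(1)}$, since $\N\d_P\leq\N\q_P^{\lambda_P}$ and $e_0>0$. Let $\mcQ_1$ be the part of $\mcQ$ where $\sum x_{P,j}\leq1$. If $r\leq2$, adding the defining inequalities shows that $\mcQ_1=\mcQ$.

\begin{lemma}\label{lem:sum}
We have $\sum_{\d\in\mcD(\theta)}W(\d)\sim\alpha(\theta)\,\sigma'(\log B)^b$, where $\alpha(\theta)\to\vol(\mcQ_1)$ as $\theta\to0$. The same holds for $W^+$ with another constant in place of $\sigma'$. Moreover $\sum_{\N\d\leq B}W^+(\d)\ll(\log B)^b$.
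\end{lemma}

\begin{proof}
For $1\leq j\leq b_P$, let $B^{x_{P,j}}$ be the norm of the product of the primes $\p$ with $\p^j\|\d_P$. Let $B^{x_0}$ be the norm of the remaining part of $\d$. We have $\lceil j/\lambda_P\rceil=j+1$ for $1\leq j\leq b_P$. For larger $j$, the difference $\lceil j/\lambda_P\rceil-j$ is at least $2$ and grows linearly. So for positive $s=(s_0,(s_{P,j}))$, the sum $\sum_\d W(\d)\exp(-s\cdot x)$ is an Euler product with factors
\[
1+\sum_P\sum_{j\leq b_P}\rho_P(\p)\,\N\p^{-1-s_{P,j}/\log B}+O(\N\p^{-2}).
\]
Each factor tends to $\sigma_\p$ as $B\to\infty$. Dividing by $\prod_{P,j}\zeta_{K(P)}(1+s_{P,j}/\log B)$ leaves a uniformly convergent product, and the same comparison applies to the product defining $\sigma'$. Hence the sum is asymptotic to $\sigma'(\log B)^b/\prod s_{P,j}$.

By the continuity theorem for Laplace transforms, the distribution of $x$ weighted by $W(\d)(\log B)^{-b}$ converges vaguely to $\sigma'$ times Lebesgue measure on the orthant in $\{x_0=0\}$. Since $\log_B\N\d_P=\sum_jjx_{P,j}+O(x_0)$ and $\log_B\N\q_P=\sum_j(j+1)x_{P,j}+O(x_0)$, the first claim follows. The argument for $W^+$ is identical and also gives the last claim.
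\end{proof}

\begin{proposition}\label{prop:linear}
The number of points in the linear range which satisfy the local conditions is $(c_K\vol(\mcQ_1)\,\sigma^*+o(1))B(\log B)^b$.
\end{proposition}

\begin{proof}
Fix a large $M$ and a small $\theta>0$. Write $\psi_S=\prod_{v\in S}\psi_v$ and $\lambda=\max_P\lambda_P$.

\emph{Step 1: upper bounds.} A point in the linear range has $H^2\ll B\,\N\d\,E^\lambda$. It also has $E\,\N\q\ll B\,\N\d\,E^\lambda$, by \eqref{eq:basic} if $r\leq2$ and by \eqref{eq:AH} if $r=3$. So Corollary \ref{cor:gap} bounds the number of such points with $\d(t)=\d$ and $E(t)\asymp E$ by
\begin{equation}\label{eq:sharp}
O\big(B\,W^+(\d)\,E^{\lambda-1}(\log2E)^{\#S}\big).
\end{equation}
This is summable over dyadic $E$. Together with Corollary \ref{cor:weak}, it gives in all cases
\begin{equation}\label{eq:weak}
\#\{t\in U(K):h(t)\leq B\}\ll B^{1+\eps}.
\end{equation}
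By \eqref{eq:sharp} and Lemma \ref{lem:sum}, the points with $\psi_v(t)>M$ for some $v\in S$ contribute $O(M^{(\lambda-1)/2}B(\log B)^b)$. For large $B$, all other points have $\d(t)\in\mcD(-\theta)$. Those with $\d(t)\notin\mcD(\theta)$ contribute $O((\alpha(-\theta)-\alpha(\theta)+o(1))B(\log B)^b)$. Both bounds become negligible when we finally let $M\to\infty$ and $\theta\to0$.

\emph{Step 2: skew lattices.} Let $\d\in\mcD(\theta)$, and let $\xi$ be one of the $\rho(\q)$ residue classes attached to it. For $t\in U(K)$ put $X_t=\prod_P\N\gcd(\q_P,\l_P(t))$. Then
\[
H_{1,\xi}(t)^2/\N\q\geq H(t)^2\,\N\q/X_t^2.
\]
Call $\d$ \emph{skew} if the right side is less than $B^{-\theta/2}$ for some $t\in U(K)$. If $r\leq2$, then $X_t\leq\N\q$ and $X_t\ll H(t)^2$, so no $\d$ is skew for large $B$.

If $r=3$, then $\q=\d^2$, and such a point has $H(t)\leq\N\d\leq B$. Therefore
\[
\sum_{\d\text{ skew}}\frac1{\N\d}\leq B^{-\theta/2}\sum_{H(t)\leq B}\frac1{H(t)^2}\sum_\d\frac{X_t^2}{\N\d^3}.
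\]
The inner sum, extended to all tuples, has Euler factors $\sum_{j\geq0}\N\p^{2\min\{2j,n\}-3j}$ with $n=n_{P,\p}(t)$. Such a factor is $O(\N\p^{\lfloor n/2\rfloor})$, and it is $1+O(\N\p^{-3})$ if $n=0$. So the inner sum is $O(B^\eps\N\d(t))$. Since $\N\d(t)/H(t)^2\ll1/h(t)$, the bound \eqref{eq:weak} shows that the whole expression is $O(B^{-\theta/2+\eps})$. By \eqref{eq:sharp}, skew tuples are negligible both in the count and in Lemma \ref{lem:sum}.

A rational base point $P$ has $H_{1,\xi}(P)\geq\N\q/\N\q_P$. Hence, by the definition of $\mcD(\theta)$, every $\d\in\mcD(\theta)$ which is not skew satisfies
\begin{equation}\label{eq:round}
H_{1,\xi}(t)^2\,B\,\N\d/\N\q^2\geq B^{\theta/2}\qquad\text{for all }t\in\P^1(K).
\end{equation}

\emph{Step 3: the main term.} We count the points of $\Omega$ with $h(t)\leq B$ and $\psi_v(t)\leq M$ for $v\in S$, and with $\d(t)=\d\in\mcD(\theta)$ not skew. We may ignore the restriction to the linear range. Indeed, such a point in the conic range has $h(t)\ll_MB^{1-\theta/3}$ by \eqref{eq:AH}, and \eqref{eq:weak} applies. By M\"obius inversion the count is
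\[
\sum_\d\sum_\e\mu(\e)\,\#\big\{t\in\Omega:\d\e\mid\d(t),\ H(t)^2\leq B\,\N\d\,\psi_S(t),\ \psi_v(t)\leq M\text{ for }v\in S\big\}.
\]
A point counted here has $h(t)\leq B/\N\e$ and occurs for $O(B^\eps)$ pairs $(\d,\e)$. So for small $\eta>0$, the terms with $\N\e>B^\eta$ contribute $O(B^{1-\eta+\eps})$.

Split each other term into $O_M(B^\eps)$ residue classes modulo the product of $\q(\d\e)$ and a fixed ideal supported in $S$. We choose that ideal so that the local conditions and the truncated $\psi_v$ at finite $v\in S$ are constant on each class. Apply Proposition \ref{prop:Sch} with $g=1$ and $Z\asymp_MB\,\N\d$. The new modulus is a multiple of $\q(\d)$ with norm $O_M(B^{O(\eta)}\N\q(\d))$, and refining a residue class can only increase $H_{1,\xi}$. Thus \eqref{eq:round} gives $\gamma Y\gg_MB^{\theta/2-O(\eta)}$. The errors total
\[
\ll_M B^{1-\theta/(4d)+O(\eta)+\eps}\sum_\d W^+(\d),
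\]
which is $o(B)$ if $\eta$ is small in terms of $\theta$.

Completing the sum over $\e$ in the main terms costs $\ll B\sum_\d\sum_{\N\e>B^\eta}W^+(\d\e)/\N\e$, which is $o(B)$ by Lemma \ref{lem:sum} and the divisor bound. What remains is
\[
c_KB\prod_{v\in S}\int_{\Omega_v\cap\{\psi_v\leq M\}}\psi_v\,d\nu_v\cdot\sum_\d W(\d).
\]
Apply Lemma \ref{lem:sum}, and let $\theta\to0$ and $M\to\infty$.
\end{proof}

This proves \eqref{eq:main2} for $r\leq2$.

\subsection{An average over soluble conics}

Let $r=3$, and use the notation of Subsection \ref{subsec:conics}. A rational base point $P$ gives a decomposition $L=K\times L'$. Call $a=(a_1,a')\in\mcA$ \textbf{special} if $-\Delta N_{L'/K}(a')$ is a square for some such $P$. Equivalently, $C_a$ has a rational point over a base point. A non-zero element of $L'$ of trace zero has norm in $-\Delta K^{\times2}$. Hence $\mcT$ is exactly the set of points of special class.

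Put $\mcA_S\defeq\prod_{v\in S}L_v^\times/K_v^\times L_v^{\times2}$ and $\iota\defeq\prod_{v\in S}2^{k_v-1}$. The $S$-unit theorem and the formula $[K_v^\times:K_v^{\times2}]=4/|2|_v$, applied to $K$ and to the factors of $L$, give
\begin{equation}\label{eq:index}
[R^\times:\O_S^\times R^{\times2}]=\iota,\qquad\#\mcA_S=\iota^2.
\end{equation}

\begin{proposition}\label{prop:char}
Let $\beta\in\{0,1\}$. Let $\phi\geq0$ be a function on $\mcA_S$, with mean $\bar\phi$, which vanishes unless $C_a$ is soluble at every $v\in S$. Then
\[
\sum_{\substack{a\text{ not special}\\A(a)\leq X}}\phi(a)\prod_{\mfP\mid a}\frac{1+\epsilon_\mfP(a)}{\N\mfP+\beta}=\Big(\frac{2\iota\bar\phi\,\gamma_\beta}{b!}+o(1)\Big)(\log X)^b,
\]
where
\[
\gamma_\beta\defeq\lim_{s\to0^+}s^b\prod_{\p\notin S}\Big(1+\frac{\sum_P\rho_P(\p)}{(\N\p+\beta)\,\N\p^{s}}\Big).
\]
\end{proposition}

\begin{proof}
Put $u(a)=\prod_{\mfP\mid a}\N\mfP^{-s}/(\N\mfP+\beta)$. By Karamata's Tauberian theorem, it suffices to show that
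\[
\sum_a\phi(a)u(a)\prod_{\mfP\mid a}(1+\epsilon_\mfP(a))=(2\iota\bar\phi\,\gamma_\beta+o(1))s^{-b}\qquad(s\to0^+).
\]
Suppose that $L=K\times L'$ and that $a'$ is a fixed unit. Then $\epsilon_\mfP(a)$ is the quadratic character of $-\Delta N(a')$. Such classes contribute $O(s^{-2})$ if they are special and $O(s^{-1})$ if they are not. Every special class is of this kind. So if $b=3$ we may sum over all classes, and if $b=2$ we may sum over the classes for which $a'$ is not a unit.

\emph{Step 1: expansion.} For $n\in R$ of squarefree norm and any $m\in R$, put $[m,n]=\big(\frac{m^\#}n\big)$ if the norms of $m$ and $n$ are coprime, and $[m,n]=0$ otherwise. Let $\epsilon_S(n)$ be $-1$ raised to the number of $v\in S$ at which $C_n$ is insoluble. Hilbert reciprocity gives $\prod_{\mfP\mid n}\epsilon_\mfP(n)=\epsilon_S(n)$. Expanding the product over $\mfP\mid a$, we obtain one term
\begin{equation}\label{eq:term}
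\phi(mn)\,\epsilon_S(n)\,[m,n]\,u(m)u(n),\qquad a=mn,
\end{equation}
for each ideal divisor $(n)$ of $(a)$. The same reciprocity law gives
\begin{equation}\label{eq:recip}
[m,n][n,m]=\epsilon_S(m)\epsilon_S(n)\epsilon_S(mn)
\end{equation}
when $mn$ has squarefree norm. So \eqref{eq:term} is symmetric in $m$ and $n$.

\emph{Step 2: main terms.} The terms with $(n)=(1)$ give $\sum_a\phi(a)u(a)$, and so do those with $(m)=(1)$. At a cost of $O(s^{1-b})$, extend these sums to all of $\mcA$. Expand $\phi$ in characters of $\mcA_S$. A character which is non-trivial on $R^\times$ sums to zero over the generators of each ideal. Any other non-trivial character defines a non-trivial ray class character of some factor of $L$, by weak approximation, and contributes $O(s^{1-b})$. By \eqref{eq:index}, the trivial character contributes $(\iota\bar\phi\gamma_\beta+o(1))s^{-b}$.

It remains to show that the terms where neither $m$ nor $n$ is a unit contribute $o(s^{-b})$. Write $R=\prod_{i=1}^bR_i$. Factor $m=\prod m_i$ and $n=\prod n_i$, where $m_i$ and $n_i$ have all components but the $i$th equal to $1$. Up to a constant factor, we may sum these $2b$ variables modulo $R_i^{\times2}$. We may also fix their square classes above $S$.

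\emph{Step 3: character sums.} For coprime norms we have $[m,n]=\big(\frac m{n^\#}\big)$, because the quadratic character of a finite field factors through the norm to a subfield. Say that $m_i$ and $n_j$ are \emph{linked} unless $i=j$ and $R_i=\O_S$. If they are not linked, then $[m_i,n_j]$ only records coprimality. If they are linked, then $m_i\mapsto[m_i,n_j]$ is a character modulo $N_{L/K}(n_j)$ which is non-trivial at every prime of $\O_S$ dividing this modulus.

Below, $c>0$ and $C$ denote constants depending only on $L$ and $S$, and $A(m)=\#(R/mR)$. Let $\chi$ be a non-trivial character of $(R_i/\mathfrak f)^\times$. Then
\begin{equation}\label{eq:PV}
\sum_{A(m_i)\leq X}\chi(m_i)\ll\N\mathfrak f\cdot X^{1-c},
\end{equation}
even if the square classes of $m_i$ above $S$ are prescribed. Indeed, detecting those classes by characters and summing over generators reduces \eqref{eq:PV} to the same bound for non-principal ray class characters. That bound is a weak form of Landau's P\'olya--Vinogradov inequality \cite{Lan18}.

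For linked variables, and bounded coefficients $x,y$ supported on elements of squarefree norm, we deduce that
\begin{equation}\label{eq:bil}
\Sigma\defeq\sum_{A(m_i)\leq X}\ \sum_{A(n_j)\leq X'}x(m_i)y(n_j)[m_i,n_j]\ll\frac{XX'(\log 2XX')^C}{\min\{X,X'\}^{c}}.
\end{equation}
By \eqref{eq:recip} we may assume that $X'\leq X$. Apply H\"older's inequality in $n_j$ with a large integer exponent $k$, and merge the $k$ copies of $m_i$ into one variable $z$. Then apply Cauchy--Schwarz in $z$, using the mean square bound for the $k$-fold divisor function. This gives
\[
|\Sigma|^{2k}\ll X'^{\,2k-2}X^k(\log2X)^{O_k(1)}\sum_{n_j,n_j'}\Big|\sum_{A(z)\leq X^k}[z,n_j][z,n_j']\Big|.
\]
The character is non-trivial unless the norms of $n_j$ and $n_j'$ generate the same ideal, which happens for $O(X'^{\,3/2})$ pairs. By \eqref{eq:PV}, the double sum is $O(X'^{\,3/2}X^k+X'^{\,C}X^{k(1-c)})$. This is $O(X'^{\,3/2}X^k)$ for large $k$, which proves \eqref{eq:bil}.

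\emph{Step 4: error terms.} Put $V=\exp(s^{-1/10})$, and call a variable \emph{large} if its value of $A$ exceeds $V$. The sum of $u$ over one variable is $O(s^{-1})$, and it is $O(s^{-1/10})$ over the range $A\leq V^{O(1)}$. Hence the terms with fewer than $b$ large variables contribute $o(s^{-b})$. If two linked variables are large, fix the others and apply \eqref{eq:bil} in dyadic ranges. Those terms contribute $O(V^{-c}s^{-O(1)})=o(1)$.

Up to symmetry, two possibilities remain for the set of large variables. It is $\{m_1,\dots,m_b\}$, or else $b=2$, $R_1=\O_S$, and it is $\{m_1,n_1\}$. In the first case some $n_j$ is not a unit. In the second, $m_2n_2$ is not a unit by our initial reduction. So, again up to symmetry, a large $m_i$ is linked to a non-unit $n_j$, and no variable linked to $m_i$ is large.

The terms with $A(m_i)\leq V^{C'}$ contribute $o(s^{-b})$ for any fixed $C'$. For the rest, fix all variables but $m_i$. The symbol is then a non-trivial character of $m_i$ whose modulus has norm $V^{O(1)}$. Let $\mathfrak r$ be the product of the norms of the other variables. The function $A(m_i)^{1+s}u(m_i)$, restricted to squarefree norms prime to $\mathfrak r$, is a convolution $1*\vartheta$ on ideals. Its Euler product shows that
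\[
\sum_\n|\vartheta(\n)|\,\N\n^{-3/4}\ll\prod_{\p\mid\mathfrak r}(1+C\,\N\p^{-3/4}).
\]
By \eqref{eq:PV} with $c\leq1/4$ and partial summation, the sum over $A(m_i)>V^{C'}$ is $O(V^{-1})$ times this product, once $C'$ is large. Summing over the other variables gives $O(V^{-1}s^{-O(1)})=o(1)$.
\end{proof}

\subsection{Rounded degree two: the conic range}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It remains to prove \eqref{eq:main2} for $r=3$. We count the points of non-special class in the conic range. Fix a small $\theta>0$. Apply Corollary \ref{cor:weak}, and Proposition \ref{prop:char} with $\beta=0$ and with $\phi$ the indicator of solubility at $S$. They show that the classes with $B^{1-\theta}<A(a)\leq C_0B$ contribute $O((\theta+o(1))B(\log B)^b)$.

Now let $A(a)\leq B^{1-\theta}$. Call $a$ \emph{skew} if it contains a point with $h(t)\leq A(a)B^{-\theta/2}$. By Corollary \ref{cor:weak},
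\[
\sum_{a\text{ skew}}\frac1{A(a)}\leq B^{-\theta/2}\sum_{h(t)\leq B}\frac1{h(t)}\ll B^{-\theta/2+\eps}.
\]
So skew classes are negligible, both in the count and in the main terms below.

Suppose that $a$ is soluble and is neither special nor skew. Then $\Phi$ maps all of $\P^1(K)$ into $U(K)$. By Proposition \ref{prop:conic}, the number of points of class $a$ which we count is
\[
2^{1-b}\sum_{\c\e\mid\a}\mu(\e)\,\#\Big\{s\in\Phi^{-1}(\Omega):gs\equiv[0:1]\bmod\c\e,\ \ H_g(s)^2\leq\frac{B|g|\,\N\c}{A(a)}\prod_{v\in S}\chi_v(g_vs)\Big\}.
\]
Split each term into $O(1)$ residue classes at the finite places of $S$, and apply Proposition \ref{prop:Sch}. We have $Y\asymp B/(A(a)\N\e)$. For every $s$, \eqref{eq:conic} gives
\[
\frac{H_{g,\xi}(s)^2}{|g|\,\N(\c\e)}\geq\frac{H_g(s)^2}{|g|\,\N\c(s)}\asymp\frac{h(\Phi(s))}{A(a)}>B^{-\theta/2}.
\]
Thus $\gamma Y\gg B^{\theta/2}/\N\e$. The error for the class $a$ is $O(B^{1-\theta/(4d)+\eps}/A(a))$, which sums to $o(B)$. By \eqref{eq:mass} and $\prod_{v\in S}|4|_v=1$, the main term is
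\[
c_KB\,\phi(a)\prod_{\mfP\mid a}\frac{1+\epsilon_\mfP(a)}{\N\mfP+1},\qquad\text{where }\phi(a)=2^{1-b}\iota\prod_{v\in S}\sigma_v(a).
\]
By the Hasse--Minkowski theorem, this expression vanishes for insoluble $a$.

By \eqref{eq:index} we have $\iota\bar\phi=2^{1-b}\prod_{v\in S}\sigma_v$. For $\p\notin S$, the integral of $\psi_\p$ over the residue class of a zero of $F$ is
\[
\frac{\N\p-1}{\N\p+1}\sum_{n\geq1}\N\p^{\lfloor n/2\rfloor-n}=\frac2{\N\p+1}.
\]
So $\sigma_\p=1+\sum_P\rho_P(\p)/(\N\p+1)$, and $\gamma_1=\sigma'$. Apply Proposition \ref{prop:char} and let $\theta\to0$. The non-special classes in the conic range contribute
\[
\Big(\frac{2^{2-b}}{b!}\,c_K\sigma^*+o(1)\Big)B(\log B)^b.
\]
Finally, the substitution $y_P=\frac12\deg P\cdot(1+\sum_{P'}x_{P',1})-2x_{P,1}$ has Jacobian of absolute value $2^{b-2}$. It maps $\mcQ-\mcQ_1$ onto the simplex $y_P\geq0$, $\sum y_P<1$. Hence $\vol(\mcQ-\mcQ_1)=2^{2-b}/b!$. Together with Proposition \ref{prop:linear}, this proves \eqref{eq:main2}.
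\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Take $F=xy(x+y)$, $\w=(2,2)$, and $f=(xF,yF)$. The quantity bounded by $X$ is $h^2$, so $B=X^{1/2}$. We have $\sigma_p=1+3/(p+1)$ for every $p$, and
\[
\sigma_\infty=\frac12\int_{-1}^1\frac{dt}{|t(1+t)|^{1/2}}=\frac\pi2+\log(1+\sqrt2).
\]
The polytope $\mcQ_1$ is the standard simplex with three corners of volume $1/36$ removed. Thus $\vol(\mcQ)=\frac1{12}+\frac1{12}=\frac16$. Now use $c_\Q=2\prod_p(1-p^{-2})$.
\end{proof}

A subset of $\P^1(K)$ is \textbf{thin} if, apart from finitely many points, it lies in a finite union of images $\pi(C(K))$, where each $\pi:C\to\P^1$ is a geometrically irreducible cover of degree at least two.

\begin{corollary}\label{cor:thin}
In Theorem \ref{thm:A}, a thin set contributes $O(B^{2/e-\delta})$ for some $\delta>0$. In \eqref{eq:main2}, it contributes $o(B(\log B)^b)$.
\end{corollary}

\begin{proof}
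A thin set has $O(T)$ points with $H(t)\leq T$ \cite[\S9.7]{Ser97}. By \eqref{eq:tail}, it contributes $O((ZM)^{1/2}+B^\eps ZM^{-\eta})$ in Theorem \ref{thm:A}. This gives the first claim.

For a single cover $\pi$, there are $c<1$ and infinitely many $\p$ such that $\pi(C(K))$ meets at most $c\,\N\p$ residue classes modulo $\p$ \cite[\S3.6]{Ser08}. Imposing this local condition multiplies $\sigma^*$ by at most $c+O(1/\N\p)$. Impose it at arbitrarily many such primes.
\end{proof}

\section{Counting elliptic curves}\label{sec:EC}

\subsection{The universal family}

Since $-I\notin G$, the stack $\mcX_G$ is a scheme away from its cusps and elliptic points, and all elliptic points have order three. Write the universal curve as $y^2=x^3+f_0x+f_1$, with binary forms $f_0,f_1$ of degrees $4e,6e$, and with the equation minimal at every point of $\P^1$.

The singular fibres of this elliptic modular surface have type $\mathrm I_n$ at regular cusps, type $\mathrm I_n^*$ at irregular cusps, and type $\mathrm{IV}^*$ at elliptic points \cite[\S4]{Shi72}. The corresponding orders of vanishing of $(f_0,f_1)$ are $(0,0)$, $(2,3)$, and $(3,4)$. This gives the slopes stated in the introduction.

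The $j$-map has degree $12e_0$, so the genus formula for $\Gamma_G$ reads
\[
0=1+e_0-\tfrac13n_{\rm ell}-\tfrac12(n_{\rm irr}+n_{\rm reg}).
\]
Since $e=e_0+\frac23n_{\rm ell}+\frac12n_{\rm irr}$, we obtain \eqref{eq:eG}. In particular, $n_{\rm reg}$ is even.

\subsection{Curves admitting a level structure}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first check that Theorem \ref{thm:A} or Theorem \ref{thm:B} applies to $\varphi_G$. In case (i) the base points form a block, so $\tau=1$ and one of the two theorems applies. In case (iii) we have $\tau\geq1$, so $e\geq3$.

Consider case (ii). If there is a regular cusp, then $e\geq r$. Then either Theorem \ref{thm:A}(ii) applies, or $e=2$ and we are in case (i). Suppose instead that all cusps are irregular, so that $e=r-1$.
\begin{itemize}
\item If $n_{\rm ell}=0$, then either $r=3$, which is case (i), or $r\geq4$ and $2\tau=2r/3<e$.
\item If $n_{\rm ell}\geq2$ and $n_{\rm irr}\geq5$, cover the elliptic points by pairs and the cusps by triples. Then $2\tau\leq n_{\rm ell}+2n_{\rm irr}/3<e$.
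\item If $n_{\rm ell}=1$ and $n_{\rm irr}\geq5$, give weight $1/n_{\rm irr}$ to each pair containing the elliptic point, and complete the cover by triples of cusps. Then $2\tau\leq2(n_{\rm irr}+2)/3<e$.
\end{itemize}
We have $b_P=1$ at an irregular cusp and $b_P=2$ at an elliptic point, which gives the stated value of $b$.

It remains to forget the level structure. Let $E_t$ be the fibre at a non-cuspidal $t\in U(K)$, and let $m(t)$ be the number of such $t'$ with $E_{t'}\cong E_t$ over $K$. Every curve with $j\neq0$ which admits a $G$-level structure is some $E_t$. So the required count is
\[
\sum_{h(t)\leq B^{1/12}}\frac1{m(t)}+O(1).
\]
If $j(E_t)\neq0,1728$, then $m(t)$ is half the number of $K$-rational $G$-level structures on $E_t$. This depends only on the conjugacy class in $G$ of the mod $N$ Galois image of $E_t$. Outside a thin set, that image equals the image for the generic fibre over $K(t)$ \cite[\S3.3]{Ser08}. So outside a thin set, $m(t)$ is a constant $m_G$. By Corollary \ref{cor:thin}, the theorem follows with
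\[
\kappa_G=\frac{c_K}{m_G}\prod_v\sigma_v\quad(e\geq3),\qquad
\kappa_G=\frac{c_K\vol(\mcQ)\,\sigma^*}{12^b\,m_G}\quad(e=2),
\]
unless $(e,r,b)=(2,3,2)$.

In that case we must add the contribution of $\mcT_P$. Apply the same argument to the family pulled back along $\pi_P$. Outside a thin subset of the source of $\pi_P$, the function $m\circ\pi_P$ is a constant $m_G'$. By \eqref{eq:main2} and Corollary \ref{cor:thin} for $\varphi_G\circ\pi_P$, this adds $\kappa_P/(2\cdot12^2\,m_G')$ to $\kappa_G$.
\end{proof}

\begin{thebibliography}{ESZB23}

\bibitem[BW14]{BW14} F. Barroero and M. Widmer, \emph{Counting lattice points and o-minimal structures}, Int. Math. Res. Not. (2014), 4932--4957.

\bibitem[BBLT24]{BBLT24} C. Bernert, T. Browning, J. D. Lichtman, and J. Ter\"av\"ainen, \emph{Bounds on the exceptional set in the $abc$ conjecture}, arXiv:2410.12234.

\bibitem[BMW26]{BMW26} T. Browning, R. Munshi, and V. Y. Wang, \emph{Beyond the square-root barrier: cubic forms of Perazzo type}, arXiv:2604.19045.

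\bibitem[BMA23]{BMA23} P. Bruin and I. Manterola Ayala, \emph{Counting rational points on weighted projective spaces over number fields}, arXiv:2302.10967.

\bibitem[BN22]{BN22} P. Bruin and F. Najman, \emph{Counting elliptic curves with prescribed level structures over number fields}, J. Lond. Math. Soc. \textbf{105} (2022), 2415--2435.

\bibitem[CKV22]{CKV22} J. Cullinan, M. Kenney, and J. Voight, \emph{On a probabilistic local-global principle for torsion on elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 41--90.

\bibitem[Dar21]{Dar21} R. Darda, \emph{Rational points of bounded height on weighted projective stacks}, arXiv:2106.10120.

\bibitem[DH26]{DH26} R. Darda and C. Han, \emph{The stacky Batyrev--Manin conjecture and modular curves}, arXiv:2602.19771.

\bibitem[DY22]{DY22} R. Darda and T. Yasuda, \emph{The Batyrev--Manin conjecture for DM stacks}, arXiv:2207.03645.

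\bibitem[DY23]{DY23} R. Darda and T. Yasuda, \emph{The Manin conjecture for toric stacks}, arXiv:2311.02012.

\bibitem[Den98]{Den98} A.-W. Deng, \emph{Rational points on weighted projective spaces}, arXiv:math/9812082.

\bibitem[ESZB23]{ESZB23} J. S. Ellenberg, M. Satriano, and D. Zureick-Brown, \emph{Heights on stacks and a generalized Batyrev--Manin--Malle conjecture}, Forum Math. Sigma \textbf{11} (2023), e14.

\bibitem[Guo95]{Guo95} C. R. Guo, \emph{On solvability of ternary quadratic forms}, Proc. London Math. Soc. \textbf{70} (1995), 241--263.

\bibitem[HS17]{HS17} R. Harron and A. Snowden, \emph{Counting elliptic curves with prescribed torsion}, J. Reine Angew. Math. \textbf{729} (2017), 151--170.

\bibitem[HB93]{HB93} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem}, Invent. Math. \textbf{111} (1993), 171--195.

\bibitem[Lan18]{Lan18} E. Landau, \emph{Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper}, Nachr. Ges. Wiss. G\"ottingen (1918), 478--488.

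\bibitem[NX20]{NX20} B. Nasserden and S. Y. Xiao, \emph{The density of rational points on $\P^1$ with three stacky points}, arXiv:2011.06586.

\bibitem[Phi22]{Phi22} T. Phillips, \emph{Points of bounded height in images of morphisms of weighted projective stacks with applications to counting elliptic curves}, arXiv:2201.10624.

\bibitem[Sch79]{Sch79} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Ser08]{Ser08} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Shi72]{Shi72} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem[Thu93]{Thu93} J. L. Thunder, \emph{Asymptotic estimates for rational points of bounded height on flag varieties}, Compositio Math. \textbf{88} (1993), 155--186.

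\bibitem[Wil96]{Wil96} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
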